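\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CF}{\texttt{CF}}
\newcommand{\POLY}{\texttt{POLY}}
\newcommand{\US}{\texttt{US}}
\newcommand{\ITER}{\texttt{ITER}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\pr}{\mathbb{P}}

\begin{document}

\title{Distributed colouring: bounds for every number of rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask how many colours a deterministic LOCAL algorithm needs to colour a graph of maximum degree $\Delta$ in exactly $k$ rounds, when identifiers come from $\{1,\dots,m\}$. The classical upper bounds iterate the one-round reductions of Linial and of Szegedy and Vishwanathan. We prove that this iteration is nearly optimal for every $k$, until it reaches $O(\Delta^2)$ colours. For large $\Delta$, if any $k$-round algorithm uses $q<2^{\Delta/200}$ colours, then the iteration uses $O(\Delta^2+q\log\Delta)$ colours in the same $k$ rounds, and it uses $O(\Delta^2)$ colours if $q=O(\Delta^2)$. In particular, for $\Delta\geq\log\log m$, one round needs $\Omega(\Delta^2\log m/\log\Delta)$ colours once $m$ exceeds a fixed power of $\Delta$, and two rounds need $\Omega(\Delta^2\log\log m/\log\Delta)$ colours once $\log m$ does.
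\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{General introduction}

Vertex colouring has been a test case for distributed computing since Linial \cite{linial} introduced the LOCAL model. Each node of a network is a processor with a unique identifier. The nodes exchange messages with their neighbours in synchronous rounds, and then each announces a colour. Adjacent nodes must announce different colours, and we would like to use few colours and few rounds.

Suppose that degrees are at most $\Delta$ and that identifiers lie in $[m]=\{1,\dots,m\}$. The identifiers already form a colouring with $m$ colours. Linial showed that one round turns any $M$-colouring into an $O(\Delta^2\log M)$-colouring, and that $O(\log^*m)$ rounds give $O(\Delta^2)$ colours. A second reduction removes two logarithms per round at the price of a factor exponential in $\Delta$ \cite{efhkrs,sv}. These reductions are the usual first stage of deterministic colouring algorithms.

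Iterating one-round reductions is a very restricted way to use $k$ rounds. After each round a node forgets everything but its current colour, whereas a general algorithm sees its whole radius-$k$ neighbourhood. It is natural to ask whether this restriction costs anything.

For cycles, Linial's lower bound shows that it costs very little. For large $\Delta$ the question has been open even for $k=1$, where the bounds $\Omega(\Delta^2)$ and $O(\Delta^2\log m)$ leave the dependence on $m$ undecided. For $k\geq2$ we know of no earlier lower bound of order $\Delta^2$, except when $m$ is so large that the bound for cycles already exceeds $\Delta^2$. Here we give lower bounds for every $k$, covering the whole range in which the iteration has not yet reached $O(\Delta^2)$ colours.

\subsection{Paper outline}

Section \ref{sec:alg} recalls the known algorithms against which our lower bounds are measured:
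\begin{description}
\item[Cover-free families] (\CF), which take $M$ colours to $O(\Delta^2\log M)$ in one round.
\item[Polynomials] (\POLY), which take $\Delta^{O(1)}$ colours to $O(\Delta^2)$ in one round.
\item[Universal sets] (\US), which take $M$ colours to $O(\Delta2^\Delta\log\log M)$ in one round.
\item[Iterated reduction] (\ITER), the best composition of $k$ of these steps.
\end{description}

Section \ref{sec:bounds} states our results in terms of one parameter $L_k$ (Definition \ref{def:L}). The main result, Theorem \ref{thm:main}, says that $k$ rounds need $\Omega(\Delta^2L_k/\log\Delta)$ colours in a range where \ITER\ uses $O(\Delta^2L_k)$. Theorem \ref{thm:large} covers the remaining large values of $L_k$, where the answer is exponential in $\Delta$. The proofs are in the appendices.

\subsection{Previous work}

Cole and Vishkin \cite{cv} coloured cycles in $O(\log^*m)$ rounds. Linial \cite{linial} proved that $k$ rounds need at least $\log^{(2k)}m$ colours on cycles. Naor \cite{naor} extended the resulting bound on rounds to randomised algorithms, and Rybicki and Suomela \cite{rs} sharpened it.

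Most work on large degrees concerns one round. Erd\H{o}s, F\"uredi, Hajnal, Komj\'ath, R\"odl and Seress \cite{efhkrs} studied this case in the language of local colourings. For fixed $\Delta$ and large $m$ they found the answer to be $2^\Delta\log\log m$, up to a factor $O(\Delta)$; see also Szegedy and Vishwanathan \cite{sv}. Kuhn and Wattenhofer \cite{kw} proved the one-round bound $\Omega(\Delta^2/\log^2\Delta+\log\log m)$. Hefetz, Kuhn, Maus and Steger \cite{hkms} improved the first term to $\Omega(\Delta^2)$, and proved multi-round bounds in the weaker SET-LOCAL model. Maus \cite{maus} solved one-round colour reduction exactly for up to about $\Delta^2/4$ input colours, and pointed out the lack of lower bounds for two rounds.

Very recently, Balliu \emph{et al.}\ \cite{balliu} showed that $O(\Delta)$ colours cannot be reached in $o(\log\Delta/\log\log\Delta)+O(\log^*m)$ rounds, and two-round reductions between palettes of size $O(\Delta)$ were studied in \cite{beyond}. These papers concern palettes far smaller than $\Delta^2$, and their results are incomparable with ours.

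Our proof borrows several ideas. The use of a clique to make one node's set of possible colours small comes from the one-round bounds of \cite{kw,hkms}. Counting small subsets is the standard method for cover-free families \cite{dr,eff,furedi}, and a related argument gives Kierstead's bound \cite{kierstead} for suitable families of permutations. Small sets of colours also serve as witnesses in \cite{balliu}. Lemma \ref{lem:shift} is the speed-up argument of \cite{linial,naor}. Playing separate games in separate branches goes back to Marks \cite{marks}, and identifier graphs are from \cite{brandt}. Our contribution is to combine these tools in a way whose loss does not grow with $k$, and to add a minimax step (Lemma \ref{lem:expose}) that saves one exponential in $m$. That saving is what makes the bounds match for $k\geq2$.

\section{Definitions and notations}

Throughout, $\Delta\geq2$, $m\geq2$ and $k\geq1$ are integers, and implied constants are absolute.

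\begin{definition}
A \emph{network} is a finite graph of maximum degree at most $\Delta$ whose nodes have distinct identifiers in $[m]$. Each node distinguishes its edges by \emph{ports}, and initially knows its identifier, its degree, $m$ and $\Delta$. In each \emph{round} it may send an arbitrary message along each edge.

We write $\chi_k(m,\Delta)$ for the least $q$ such that some deterministic $k$-round algorithm properly colours every network with colours from $[q]$.
\end{definition}

Knowing the number of nodes does not help against our lower bounds, since isolated nodes can be added to bring that number up to $m$.

We write $\log y=\log_2y$ for $y\geq1$ and $\log y=0$ for $y<1$. We write $E(y)=2^y$, and denote $t$-fold iterates by $\log^{(t)}$ and $E^{(t)}$. If $\log^{(t)}m\geq y>0$, then $m\geq E^{(t)}(y)$.

\begin{definition}\label{def:L}
Set $L_1=\log m$ and, for $k\geq2$,
\[
L_k=\max\Big\{\log^{(2k-1)}m,\ \min\big\{\Delta,\ \log^{(2k-2)}m\big\}\Big\}.
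\]
\end{definition}

We shall see that $O(L_k+\log\Delta)$ bits describe a colour of \ITER\ just before its last round.

\section{Algorithms}\label{sec:alg}

Each of the following one-round algorithms starts from a proper colouring with $M\geq2$ colours. None is new. We include the short arguments for completeness.

\subsection{Cover-free families -- \CF\ algorithm}

Sets $C_1,\dots,C_M\subseteq[q]$ are \emph{$\Delta$-cover-free} if none lies in the union of $\Delta$ or fewer others. (These are the disjunct matrices of group testing \cite{ks}.) In Linial's algorithm, a node of colour $x$ outputs an element of $C_x$ that lies in no neighbour's set.

Put each element in each set independently with probability $1/(\Delta+1)$. The family fails to be cover-free with probability at most $M^{\Delta+1}\big(1-\frac1{e(\Delta+1)}\big)^q$. Hence $q=\lceil e(\Delta+1)^2\ln M\rceil$ colours suffice.

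\subsection{Polynomials -- \POLY\ algorithm}

Let $t=\lceil\log M/\log\Delta\rceil$, and choose a prime $p$ with $\Delta t<p\leq2\Delta t$. There are at least $M$ polynomials of degree less than $t$ over $\mathbb F_p$. Their graphs have $p$ points each and meet pairwise in fewer than $t$ points, so they are $\Delta$-cover-free \cite{ks,eff}. Hence $4\Delta^2t^2$ colours suffice.

\subsection{Universal sets -- \US\ algorithm}

Write colours as strings of $b=\lceil\log M\rceil$ bits. Fix strings $z^1,\dots,z^q$ such that every assignment of bits to at most $\Delta$ positions is matched by some $z^c$. Random strings fail with probability at most $(2b)^\Delta(1-2^{-\Delta})^q$, so we may take $q=\lceil\Delta2^\Delta\ln(2b)\rceil$.

For each neighbour, a node marks the first position at which their colours differ. It then outputs an index $c$ such that $z^c$ agrees with its own colour at all marked positions. Two neighbours mark a common position and disagree there, so their outputs differ \cite{efhkrs,sv}.

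\subsection{The \ITER\ algorithm}

Starting from the identifiers, \ITER\ runs the sequence of $k$ steps from \CF, \POLY\ and \US\ that ends with the fewest colours.

\section{Bounds on the number of colours}\label{sec:bounds}

We first record what \ITER\ achieves. The calculation is in Appendix \ref{ap:upper}.

\begin{theorem}\label{thm:upper}
Let $\ell=L_k+\log\Delta$. In $k$ rounds, the number of colours used by \ITER\ is
\[
O\Big(\min\Big\{\Delta^2\ell,\ \Big(\frac{\Delta\ell}{\log\Delta}\Big)^2,\ \Delta2^\Delta\log(2\ell)\Big\}\Big).
\]
\end{theorem}

Thus $O(\Delta^2)$ colours suffice when $L_k=O(\log\Delta)$. Our main result, proved in Appendix \ref{ap:main}, applies from this point upwards.

\begin{theorem}\label{thm:main}
For every $k\geq1$, if $1000\log\Delta\leq L_k\leq2^{\Delta/100}$, then
\[
\chi_k(m,\Delta)\geq\frac{1}{2\cdot10^5}\,\frac{\Delta^2L_k}{\log\Delta}.
\]
\end{theorem}

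We have not tried to optimise the constants. The bound is within a factor $O(\log\Delta)$ of Theorem \ref{thm:upper} throughout its range, and within a constant factor when $L_k=\Theta(\log\Delta)$. For example, for large $\Delta$ and $m=2^{\Delta^{1000}}$, two rounds need exactly $\Theta(\Delta^2)$ colours.

For larger $L_k$ the dependence on $\Delta$ is exponential. The next result, proved in Appendix \ref{ap:large}, is a multi-round counterpart of the lower bound in \cite{efhkrs}.

\begin{theorem}\label{thm:large}
There is a constant $\Delta_0$ such that, for every $k\geq1$, if $\Delta\geq\Delta_0$ and $L_k\geq2^{\Delta/100}$, then
\[
\chi_k(m,\Delta)\geq2^{\Delta/200}\log L_k .
\]
\end{theorem}

Table \ref{tab} collects these bounds for $k\geq2$. Its second row shows a plateau. While $\log^{(2k-2)}m$ grows from $\Delta$ to $2^\Delta$, the optimal number of colours stays at $\Delta^3$, up to a logarithmic factor.

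\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\hline
Range of $y=\log^{(2k-2)}m$ & Lower bound & \ITER\\
\hline
$1000\log\Delta\leq y\leq\Delta$ & $\Delta^2y/\log\Delta$ & $\Delta^2y$\\
$\Delta\leq y\leq2^\Delta$ & $\Delta^3/\log\Delta$ & $\Delta^3$\\
$\Delta\leq\log y\leq2^{\Delta/100}$ & $\Delta^2\log y/\log\Delta$ & $\Delta^2\log y$\\
$\log y\geq2^{\Delta/100}$ & $2^{\Delta/200}\log\log y$ & $\Delta2^\Delta\log\log y$\\
\hline
\end{tabular}
\caption{Colours needed in $k\geq2$ rounds for large $\Delta$, up to absolute constants. Linial's lower bound is $\log\log y$ in every row.}\label{tab}
\end{table}

\begin{corollary}\label{cor}
Let $\Delta\geq\Delta_0$. If some $k$-round algorithm uses $q<2^{\Delta/200}$ colours, then in $k$ rounds \ITER\ uses
\[
O\big(\Delta^2+\min\{q\log\Delta,\ q^2/\Delta^2\}\big)
\]
colours. In particular, if any algorithm reaches $O(\Delta^2)$ colours in $k$ rounds, then so does \ITER, without a single extra round.
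\end{corollary}

\begin{proof}
Theorem \ref{thm:large} gives $L_k<2^{\Delta/100}$. By Theorem \ref{thm:main}, either $L_k<1000\log\Delta$ or $L_k=O(q\log\Delta/\Delta^2)$. Now apply Theorem \ref{thm:upper}.
\end{proof}

The remaining factor $\log\Delta$ is a familiar one. For $m\geq\Delta^3$, the ground set of a $\Delta$-cover-free family of $m$ sets needs $\Omega(\Delta^2\log m/\log\Delta)$ points \cite{dr,furedi}, while $O(\Delta^2\log m)$ points suffice. Every such family gives a one-round algorithm. Raising the case $k=1$ of Theorem \ref{thm:main} by an unbounded factor would therefore improve the lower bound for cover-free families, which has had the same order since 1982.

The proof of Theorem \ref{thm:main} builds a network around a clique of about $\Delta/2$ nodes, one layer at a time. Just before the last layer is labelled, the nodes of the clique have disjoint sets of possible outputs. So one of them has only $O(q/\Delta)$ possibilities. We arrange the earlier layers so that, for \emph{every} set of at most $2j$ colours, many of this node's other edges are each able to rule out half of the set. These edges then eliminate all the remaining possibilities, unless $q=\Omega(\Delta^2j)$. The parameter $L_k$ determines how large $j$ can be.

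\section{Conclusions and further work}

We have shown that iterating the classical one-round reductions is nearly optimal for every number of rounds, up to the point where it reaches $O(\Delta^2)$ colours. The following questions are not settled by our results.
\begin{enumerate}
\item Theorem \ref{thm:main} says nothing when $L_k<1000\log\Delta$. In particular, it does not decide how far below $\Delta^2$ one can go using \emph{additional} rounds, which is Linial's question about $O(\log^*m)$-round algorithms.
\item A factor $O(\log\Delta)$ remains in Theorem \ref{thm:main}, and the base of the exponential is not determined in Theorem \ref{thm:large}.
\item Our networks contain large cliques. It would be interesting to have equally sharp bounds for trees.
\end{enumerate}

\appendix

\section{Proofs: constructing hard networks}

\subsection{Labellings and views}

Write $\Delta=2h+d$ with $h\geq1$ and $d\geq0$. Let $\X$ be the Cayley graph of the free product of $\ZZ_{d+1}$ with the free group on $h$ generators, where every non-zero element of $\ZZ_{d+1}$ is used as a generator.

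Concretely, $\X$ is a tree of cliques. Each node $v$ lies in a clique $\{v+e:e\in\ZZ_{d+1}\}$, and has $2h$ further edges at the \emph{path ports} $\pm1,\dots,\pm h$. Port $i$ of $v$ leads to a node $v\cdot i$, where the same edge has port $-i$. These \emph{path edges} are bridges. Port-preserving symmetries identify all the balls $B_t(v)$ of a given radius $t$.

\begin{definition}
An \emph{identifier graph} is a finite set $I$, partitioned into \emph{blocks} that are copies of $\ZZ_{d+1}$, together with directed graphs $H_1,\dots,H_h$ on $I$. It is \emph{admissible} if:
\begin{enumerate}
\item every identifier has an in-neighbour and an out-neighbour in each $H_i$;
\item the multigraph formed from all the arcs by contracting each block has no cycle of length at most $2k+3$. Here directions are ignored, and loops and parallel pairs count as cycles.
\end{enumerate}
A labelling $\lambda$ of a set of nodes of $\X$ by elements of $I$ is \emph{valid} if $\lambda(v+e)=\lambda(v)+e$, and $(\lambda(v),\lambda(v\cdot i))$ is an arc of $H_i$ for $i\in[h]$, whenever the nodes concerned are labelled.
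\end{definition}

For the rest of this subsection fix an admissible identifier graph with $I\subseteq[m]$. Every valid labelling of a connected set extends to all of $\X$, one node at a time, by property 1.

\begin{lemma}\label{lem:distinct}
In a valid labelling of $\X$, distinct nodes at distance at most $2k+3$ have distinct labels.
\end{lemma}

\begin{proof}
This is clear for nodes in the same clique. Otherwise, the path edges on a shortest path between the two nodes map to a walk in the contracted multigraph. Its length is between $1$ and $2k+3$, and it is closed if the two labels are equal.

Consecutive path edges are distinct edges meeting a common clique, and they cannot map to the same arc. Indeed, that arc has only one end in the block of the clique, and this end, together with the index and direction of the arc, determines the node and the port. So the walk never backtracks. If it were closed it would contain a cycle of length at most $2k+3$.
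\end{proof}

\begin{definition}
A \emph{$t$-view} is a valid labelling of a ball of radius $t$. For a path port $i$, a $t$-view $U$ is an \emph{$i$-neighbour} of a $t$-view $V$ if $V$ placed at $v$ and $U$ placed at $v\cdot i$ together form a valid labelling. In that case $V$ is a $(-i)$-neighbour of $U$.

A $(t+1)$-view \emph{extends} $(V,i,U)$ if it restricts to $V$ on $B_t(v)$ and to $U$ on $B_t(v\cdot i)$.
\end{definition}

Fix one clique $R_0$, and let $R_t$ be the set of nodes within distance $t$ of it. A valid labelling of $R_t$ gives each node of $R_0$ a $t$-view. We call these the \emph{central} views.

\begin{lemma}\label{lem:glue}\mbox{ }
\begin{enumerate}
\item Take a valid labelling of $R_t$. For each $w\in R_0$ and each path port $i$, choose any $i$-neighbour of the view at $w$. These choices combine into a valid labelling of $R_{t+1}$. The new view at $w$ depends only on the old labelling and the choices made at $w$.
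\item Let $U$ be an $i$-neighbour of $V$. If $V'$ extends $(V,i,U)$ and $U'$ extends $(U,-i,V)$, then $U'$ is an $i$-neighbour of $V'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sets $D(w,i)=B_t(w\cdot i)\setminus B_t(w)$ partition $R_{t+1}\setminus R_t$. They lie behind different bridges, so no edge joins two of them. The neighbours of $D(w,i)$ in $R_t$ all lie in $B_t(w)$. Also, $B_{t+1}(w)$ meets $D(w',i)$ only if $w'=w$. This proves part 1.

For part 2, put $u=v\cdot i$. Since $vu$ is a bridge, $B_{t+1}(v)\cap B_{t+1}(u)=B_t(v)\cup B_t(u)$, and $V'$ and $U'$ agree there. Every edge in the union of the two larger balls lies in one of them, so the combined labelling is valid.
\end{proof}

Now fix a $k$-round algorithm with $q$ colours. For adjacent nodes $v,u$ and a valid labelling of $\X$, the subgraph on $B_{k+1}(v)\cup B_{k+1}(u)$ is a network, by Lemma \ref{lem:distinct}. In that network the outputs at $v$ and $u$ depend only on their $k$-views. The algorithm therefore defines a map $f$ from $k$-views to $[q]$ such that
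\begin{equation}\label{eq:proper}
\text{in any valid labelling of $\X$, adjacent nodes get different values of $f$.}
\end{equation}

\subsection{Steering the views}

For $i\in[h]$, call a set of $t$-views \emph{$M$-colourable at $i$} if it can be coloured with $M$ colours so that no view has the same colour as one of its $i$-neighbours in the set. We show that such sets can be avoided.

\begin{lemma}\label{lem:shift}
Let $\B$ be a set of $t$-views. Suppose that $g(P,V,Q)$, taking values in a set of size at most $M$, is defined for every $V\in\B$, every $(-i)$-neighbour $P$ of $V$ and every $i$-neighbour $Q$ of $V$. Suppose also that
\[
g(P,V,Q)\neq g(V,Q,Q')
\]
whenever both sides are defined. Then $\B$ is $2^{2^M}$-colourable at $i$.
\end{lemma}

\begin{proof}
Let $A(V,Q)$ be the set of values $g(P,V,Q)$ as $P$ varies. Colour $V$ by the family of sets $A(V,Q)$ as $Q$ varies. Suppose that $V\in\B$ and its $i$-neighbour $Q\in\B$ get the same family. Then $A(V,Q)=A(Q,Q')$ for some $Q'$. Hence $g(V,Q,Q')\in A(V,Q)$, so $g(V,Q,Q')=g(P,V,Q)$ for some $P$. This is a contradiction.
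\end{proof}

\begin{lemma}\label{lem:steer}
Let $T\in\{k-1,k-2\}$ be non-negative, let $M\geq1$ be an integer, and suppose that
\[
m\geq E^{(2T)}\big((\Delta M)^{168}\big).
\]
Then there is an admissible identifier graph with $I\subseteq[m]$ and the following property. Whenever $\B_1,\dots,\B_h$ are sets of $T$-views with $\B_i$ being $M$-colourable at $i$, some valid labelling of $R_T$ has no central view in any $\B_i$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:idgraph} with $M'=E^{(2T)}(M)$. Put $Z=E^{(2T)}(\Delta M)$, so that $8\Delta^2M'\leq Z^6$. Since $k\leq T+2$, the number of identifiers is at most $Z^{24(2k+3)}\leq Z^{48T+168}$. By Lemma \ref{lem:tower} this is at most $m$.

Set $\B_i^T=\B_i$. For $t<T$, let $\B_i^t$ consist of the $t$-views $V$ with the following property: for every $(-i)$-neighbour $P$ and every $i$-neighbour $Q$ of $V$, some view in $\B_i^{t+1}$ extends both $(V,-i,P)$ and $(V,i,Q)$.

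Given a colouring of $\B_i^{t+1}$, let $g(P,V,Q)$ be the colour of one such extension. By part 2 of Lemma \ref{lem:glue}, $g$ satisfies the hypothesis of Lemma \ref{lem:shift}. By downward induction on $t$, the set $\B_i^0$ is $M'$-colourable at $i$. A $0$-view is just an identifier, so Lemma \ref{lem:idgraph} gives a block disjoint from every $\B_i^0$. Use this block to label $R_0$.

Suppose that $t<T$ and that $R_t$ has been labelled with no central view in any $\B_i^t$. For each central view $V$ and each $i\in[h]$, there are neighbours $P$ and $Q$ at ports $-i$ and $i$ such that no view extending both lies in $\B_i^{t+1}$. Different values of $i$ use different ports. By part 1 of Lemma \ref{lem:glue} we can make all these choices at once, which completes the induction.
\end{proof}

\subsection{Eliminating colours}

For a $(k-1)$-view $V$, a path port $i$ and an $i$-neighbour $U$ of $V$, define the set of possible outputs
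\[
O(V,i,U)=\{f(V'):V'\text{ extends }(V,i,U)\}.
\]
By \eqref{eq:proper} and part 2 of Lemma \ref{lem:glue},
\begin{equation}\label{eq:disjoint}
O(V,i,U)\cap O(U,-i,V)=\emptyset .
\end{equation}

\begin{definition}
Fix an integer $j\geq1$. A \emph{target} is a non-empty subset of $[q]$ of size at most $2j$, and $N$ denotes the number of targets. A target $W$ is \emph{guarded} at $(V,i)$ if
\[
|W\cap O(V,i,U)|>|W|/2\quad\text{for every $i$-neighbour $U$ of $V$.}
\]
A $(k-1)$-view is \emph{exposed} if every target is unguarded at $h/4$ or more of its path ports.
\end{definition}

It follows from \eqref{eq:disjoint} that
\begin{equation}\label{eq:guard}
\text{if $U$ is an $i$-neighbour of $V$, no target is guarded at both $(V,i)$ and $(U,-i)$.}
\end{equation}

\begin{lemma}\label{lem:kill}
If some valid labelling of $R_{k-1}$ has all its central views exposed, then
\[
\frac{q}{(d+1)j}+\log j+2>\frac h4 .
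\]
\end{lemma}

\begin{proof}
For $w\in R_0$, let $S_w$ be the set of outputs at $w$ over all valid extensions of the labelling to $R_k$. By part 1 of Lemma \ref{lem:glue}, the outputs at different nodes of $R_0$ can be prescribed independently within these sets. So the sets are pairwise disjoint, by \eqref{eq:proper}. Choose $w$ with $|S_w|\leq q/(d+1)$, and let $V$ be its view.

Start with $S=S_w$. While $S$ is non-empty, do the following.
\begin{enumerate}
\item Choose a target $W\subseteq S$ of size $\min\{2j,|S|\}$.
\item Choose an unused path port $i$ at which $W$ is unguarded, and an $i$-neighbour $U_i$ with $|W\cap O(V,i,U_i)|\leq|W|/2$.
\item Replace $S$ by $S\cap O(V,i,U_i)$.
\end{enumerate}
Each pass with $|S|\geq2j$ removes at least $j$ colours, and each later pass at least halves $|S|$. So there are at most $|S_w|/j+\log j+2$ passes. If the inequality in the lemma fails, then fewer than $h/4$ ports have been used before any pass. Since $V$ is exposed, step 2 is always possible, and $S$ becomes empty.

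Now extend the labelling to $R_k$, using the chosen $U_i$ at $w$ and arbitrary neighbours elsewhere. The output at $w$ lies in $S_w$ and in every chosen $O(V,i,U_i)$. It therefore lies in the empty set, which is a contradiction.
\end{proof}

There are two ways to obtain exposed views. The second has a weaker requirement on $m$, but needs $N$ to be small.

\begin{lemma}\label{lem:expose}
Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $m\geq E^{(2k-2)}\big((\Delta N)^{168}\big)$;
\item[(b)] $k\geq2$, $N<e^{h/72}$ and $m\geq E^{(2k-4)}\big((\Delta16^N)^{168}\big)$.
\end{enumerate}
Then, for a suitable admissible identifier graph with $I\subseteq[m]$, some valid labelling of $R_{k-1}$ has all its central views exposed.
\end{lemma}

\begin{proof}
(a) Use the identifier graph of Lemma \ref{lem:steer} with $T=k-1$ and $M=N$. Let $\B_i$ be the set of $(k-1)$-views $V$ for which some target is guarded at both $(V,i)$ and $(V,-i)$. Colouring $V$ by such a target shows, by \eqref{eq:guard}, that $\B_i$ is $N$-colourable at $i$. In a view outside every $\B_i$, each target is unguarded at $h$ or more path ports. So Lemma \ref{lem:steer} gives the required labelling.

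(b) Use the identifier graph of Lemma \ref{lem:steer} with $T=k-2$ and $M=16^N$. For a $(k-2)$-view $V$ with $i$-neighbour $U$, let $G(V,i,U)$ be the set of targets that are guarded at $(V',i)$ for some $V'$ extending $(V,i,U)$. By \eqref{eq:guard} and part 2 of Lemma \ref{lem:glue},
\begin{equation}\label{eq:G}
G(V,i,U)\cap G(U,-i,V)=\emptyset .
\end{equation}

For $i\in[h]$, an \emph{$i$-move} at $V$ is a pair $(i',U)$, where $i'\in\{i,-i\}$ and $U$ is an $i'$-neighbour of $V$. Call $V$ \emph{$i$-good} if there is a distribution on $i$-moves such that
\[
\pr\big(W\notin G(V,i',U)\big)\geq1/3\quad\text{for every target $W$.}
\]
Let $\B_i$ be the set of $(k-2)$-views that are not $i$-good.

We claim that $\B_i$ is $16^N$-colourable at $i$. By the minimax theorem for finite games, each $V\in\B_i$ has a distribution $\mu_V$ on targets with
\[
\mu_V\big(G(V,i',U)\big)>2/3\quad\text{for every $i$-move $(i',U)$.}
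\]
Colour $V$ by the vector $\big(\lfloor3N\mu_V(W)\rfloor\big)_W$. Its entries are non-negative integers with sum at most $3N$, so there are at most $\binom{4N}{N}\leq16^N$ colours. If $V$ and $U$ have the same colour, then $\sum_W|\mu_V(W)-\mu_U(W)|<1/3$. On the other hand, if $U\in\B_i$ is an $i$-neighbour of $V\in\B_i$, then \eqref{eq:G} gives
\[
\mu_V\big(G(V,i,U)\big)>2/3\qquad\text{and}\qquad\mu_U\big(G(V,i,U)\big)<1/3 .
\]
So their colours differ, which proves the claim.

By Lemma \ref{lem:steer}, we can label $R_{k-2}$ so that every central view is $i$-good for all $i\in[h]$. At a central view $V$, sample an $i$-move independently for each $i$ from the corresponding distribution. For a fixed target $W$, the expected number of sampled moves with $W\notin G(V,i',U)$ is at least $h/3$. By \eqref{eq:hoeffding}, this number is less than $h/4$ with probability at most $e^{-2h/144}=e^{-h/72}$. Since $N<e^{h/72}$, some choice of moves succeeds for all targets at once.

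Make such a choice at each central view, and fill the other path ports arbitrarily. This labels $R_{k-1}$. By the definition of $G$, all its central views are exposed.
\end{proof}

\section{Proofs: bounds on the number of colours}

\subsection{The upper bound}\label{ap:upper}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
It is enough to reach $M$ colours in $k-1$ rounds with $\log M=O(\ell)$. A final step of \CF, \POLY\ or \US\ then gives the three bounds. For $k=1$ we take $M=m$.

Let $M_t$ be the number of colours after $t$ steps of \US. We claim that
\[
M_t\leq16^\Delta\big(1+\log^{(2t)}m\big).
\]
This holds for $t=0$. If $M_t\leq16^\Delta(1+y)$, then $\lceil\log M_t\rceil\leq4\Delta+2+\log y$, and so
\[
M_{t+1}\leq\Delta2^\Delta\big(3+\log(4\Delta+2)\big)(1+\log\log y)\leq16^\Delta(1+\log\log y).
\]
This proves the claim.

Let $k\geq2$. If $\log^{(2k-2)}m>\Delta$, then $L_k\geq\Delta$, and $k-1$ steps of \US\ give
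\[
\log M=O\big(\Delta+\log^{(2k-1)}m\big)=O(L_k).
\]
Otherwise $L_k=\log^{(2k-2)}m$. Then $k-2$ steps of \US\ followed by one of \CF\ give $M=O\big(\Delta^3(1+\log^{(2k-3)}m)\big)$, so $\log M=O(\log\Delta+L_k)$.
\end{proof}

\subsection{The main lower bound}\label{ap:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The hypothesis forces $\Delta\geq100$. Put
\[
h=\Big\lfloor\frac\Delta4\Big\rfloor,\qquad d=\Delta-2h,\qquad
j=\Big\lfloor\frac{L_k}{1000\log\Delta}\Big\rfloor\geq1,\qquad
q=\Big\lfloor\frac{\Delta^2j}{100}\Big\rfloor ,
\]
and suppose that a $k$-round algorithm with $q$ colours exists. Since $q\geq2j$, the number of targets satisfies $N\leq(eq/2j)^{2j}\leq\Delta^{4j}$. Therefore
\begin{equation}\label{eq:N}
(\Delta N)^{168}\leq\Delta^{840j}\leq2^{L_k}.
\end{equation}

If $L_k=\log^{(2k-1)}m$, then $m\geq E^{(2k-2)}(2^{L_k})$. So condition (a) of Lemma \ref{lem:expose} holds by \eqref{eq:N}.

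Otherwise $k\geq2$, $L_k\leq\Delta$ and $m\geq E^{(2k-4)}\big(2^{2^{L_k}}\big)$. By \eqref{eq:N} we have $2^{L_k}\geq168(\log\Delta+4N)$, which gives the requirement on $m$ in condition (b). Moreover,
\[
\ln N\leq4j\ln\Delta\leq\frac{4\ln2}{1000}\,\Delta<\frac{\Delta}{360}<\frac{\Delta-3}{288}\leq\frac h{72}.
\]
So condition (b) holds.

In either case Lemma \ref{lem:kill} applies. But $d\geq\Delta/2$ and $\log j\leq\log L_k\leq\Delta/100$, so
\[
\frac{q}{(d+1)j}+\log j+2\leq\frac{\Delta}{50}+\frac{\Delta}{100}+2\leq\frac{\Delta-3}{16}\leq\frac h4 .
\]
This contradicts that lemma. Hence $\chi_k(m,\Delta)>\Delta^2j/100$, and the result follows from $j\geq L_k/(2000\log\Delta)$.
\end{proof}

\subsection{The exponential range}\label{ap:large}

\begin{lemma}\label{lem:exp}
Let $h=\lfloor\Delta/2\rfloor$. If a $k$-round algorithm uses $q$ colours, then
\[
\log^{(2k-1)}m<168\big(\log\Delta+q+2^{q/2^{h-1}}\big).
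\]
\end{lemma}

\begin{proof}
Suppose not. Put $d=\Delta-2h$, $r=\lfloor q/2^{h-1}\rfloor$ and $M=2^{q+2^r}$. Then Lemma \ref{lem:steer} applies with $T=k-1$. Take $j=q$, so that every non-empty set of colours is a target.

For $i<h$, define $\B_i$ as in part (a) of the proof of Lemma \ref{lem:expose}. This set is $2^q$-colourable at $i$.

Let $\B_h$ consist of the $(k-1)$-views $V$ for which some $S\subseteq[q]$ with $|S|\leq r$ satisfies
\[
S\cap O(V,-h,P)\cap O(V,h,Q)\neq\emptyset
\]
for every $(-h)$-neighbour $P$ and every $h$-neighbour $Q$. For the views with a given $S$, let $g(P,V,Q)$ be an element of this intersection. By \eqref{eq:disjoint}, Lemma \ref{lem:shift} applies, so these views are $2^{2^r}$-colourable at $h$. There are at most $2^q$ choices of $S$, so $\B_h$ is $M$-colourable at $h$.

Lemma \ref{lem:steer} now gives a central view $V$ outside every $\B_i$. Start with $S=[q]$. For $i=1,\dots,h-1$ in turn, the set $S$ is empty or is unguarded at one of the ports $\pm i$. So we can choose a neighbour at that port whose set of possible outputs contains at most half of $S$, and replace $S$ by the intersection. At the end $|S|\leq r$. Since $V\notin\B_h$, suitable neighbours at ports $\pm h$ exclude all of $S$. A $k$-view extending all these choices has no possible output, which is a contradiction.
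\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
For large $\Delta$ we have $L_k>\Delta$, so $L_k=\log^{(2k-1)}m$. Suppose that $q<2^{\Delta/200}\log L_k$ colours suffice. For large $\Delta$ this gives
\[
q\leq\sqrt{L_k}\log L_k,\qquad 2^{q/2^{h-1}}\leq\sqrt{L_k},\qquad\log\Delta\leq\sqrt{L_k}.
\]
By Lemma \ref{lem:exp}, $\sqrt{L_k}<168(2+\log L_k)$. This is false once $\Delta$, and hence $L_k$, is large enough.
\end{proof}

\section{Proofs: background facts}

We use two standard tail bounds \cite{hoeffding}. If $Y$ is a sum of $s$ independent $\{0,1\}$-valued variables and has mean $\mu$, then for $a\geq0$,
\begin{equation}\label{eq:hoeffding}
\pr(Y\leq\mu-a)\leq e^{-2a^2/s}\qquad\text{and}\qquad\pr(Y\leq\mu/2)\leq e^{-\mu/8}.
\end{equation}
The next lemma adapts Erd\H{o}s's construction of graphs with large girth and large chromatic number \cite{erdos}.

\begin{lemma}\label{lem:idgraph}
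For every integer $M'\geq1$ there is an admissible identifier graph with at most $(8\Delta^2M')^{4(2k+3)}$ identifiers and the following property. If $X_1,\dots,X_h\subseteq I$, and each $X_i$ induces an $M'$-colourable subgraph of $H_i$, then some block is disjoint from all the $X_i$.
\end{lemma}

\begin{proof}
Put $\gamma=2k+3$ and $K=8\Delta^2M'\geq32$. Choose a multiple $n$ of $d+1$ with
\[
4(4K^3)^\gamma\leq n\leq8(4K^3)^\gamma\leq K^{4\gamma},
\]
and split $n$ identifiers into blocks. Make each ordered pair of distinct identifiers an arc of each $H_i$ independently with probability $p=32K^2/n$. Let $u=\lceil n/K\rceil$, so that $2\leq u\leq n/(4\Delta^2M')$.

For sets $X,Y$ of size $u$, the expected number of arcs of $H_i$ from $X$ to $Y$ is at least $pu(u-1)\geq16n$. By \eqref{eq:hoeffding}, the probability that some $X$, $Y$ and $i$ have at most $8n$ such arcs is at most $h4^ne^{-2n}<1/2$.

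The expected number of cycles of length $s$ in the contracted multigraph is at most $\big(n(d+1)\cdot2hp\big)^s\leq(4K^3)^s$. Summing over $s\leq\gamma$ gives at most $n/2$. So with probability at least $1/2$ there are at most $n$ cycles of length at most $\gamma$.

Fix an outcome with both properties, and delete one arc from each short cycle. Property 2 of admissibility now holds. Moreover,
\begin{equation}\label{eq:expand}
\text{each $H_i$ has an arc from $X$ to $Y$ whenever $|X|,|Y|\geq u$.}
\end{equation}

To obtain property 1, repeatedly delete the block of any identifier that lacks an in-neighbour or an out-neighbour in some $H_i$ among the remaining identifiers. Suppose that this happens $2hu$ times. At that moment at most $\Delta^2u\leq n/4$ identifiers have been deleted. Some $u$ of the offending identifiers share the same index $i$ and the same direction. They have no arcs in that direction to or from the remaining set, contradicting \eqref{eq:expand}. So the process stops with at least $3n/4$ identifiers, and hence at least $3n/(4\Delta)$ blocks.

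Finally, \eqref{eq:expand} shows that each colour class of $X_i$ has fewer than $u$ elements. So $\sum_i|X_i|<hM'u\leq n/(4\Delta)$, and some block avoids every $X_i$.
\end{proof}

\begin{lemma}\label{lem:tower}
For $y\geq2$ and every integer $T\geq0$, we have $E^{(2T)}(y)^{48T+168}\leq E^{(2T)}(y^{168})$.
\end{lemma}

\begin{proof}
For $T=0$ the two sides are equal. If $z'\geq az$ with $a,z\geq2$, then $2^{z'}\geq2^{2(a-1)}2^z\geq2a\cdot2^z$. Starting from $y^{168}\geq2^{167}y$, we obtain for $T\geq1$ that
\[
E^{(2T-1)}(y^{168})\geq2^{166+2T}E^{(2T-1)}(y)\geq(48T+168)E^{(2T-1)}(y).
\]
Applying $E$ to both sides gives the result.
\end{proof}

\end{document}
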